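\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Gb}{G_{\mathsf b}}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\vS}{\varSigma}
\newcommand{\vO}{\varOmega}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
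\title[Classification of almost periodic patterns]{Which point sets are almost periodic patterns?\\ Model sets without the Meyer hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz, Richard and Strungaru showed that a Meyer set is a regular model set if and only if it is an almost periodic pattern. We remove the Meyer hypothesis. In Euclidean space, and in every $\sigma$-compact abelian Lie group, we classify all almost periodic patterns. In particular, a Delone set is an almost periodic pattern if and only if it is a continuously deformed regular model set. We also show that the regular model sets are exactly the relatively dense almost periodic patterns of finite local complexity. Among the $\sigma$-compact locally compact abelian groups that contain a Meyer set, we determine those for which this second statement holds. They include all compactly generated ones.
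\end{abstract}

\maketitle

\section{Introduction}

Regular model sets, which go back to Meyer \cite{Mey72}, are the standard models of aperiodic order. Their Dirac combs are in general not almost periodic. However, they can be enclosed between two almost periodic measures whose means are arbitrarily close. Meyer proved this in \cite{Mey12} and named the point sets with this property almost periodic patterns. Lenz, Richard and Strungaru \cite{LRS} obtained a converse: every almost periodic pattern \emph{which is a Meyer set} is a regular model set. To our knowledge this is the strongest converse so far; compare the recent account in \cite[Sec.~1.1]{MRS}.

\smallskip

The Meyer hypothesis is a strong one, since it already places the set inside a model set. It cannot simply be deleted, as the almost periodic pattern $\{n+\frac14\sin n:n\in\ZZ\}$ is not a model set. This leaves two questions. What are the almost periodic patterns in general? And what distinguishes the regular model sets among them?

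Theorem~\ref{thm:class} answers the first question in Euclidean space, without any assumption on the point set. The almost periodic patterns are exactly the sets obtained from a cut-and-project set, whose window has negligible boundary, by replacing each point with a finite cluster that depends continuously on its internal coordinate. For uniformly discrete sets, and for all sets on the line, single points suffice as clusters. Thus the Delone almost periodic patterns are precisely the deformed regular model sets. Theorem~\ref{thm:flc} answers the second question: for a relatively dense almost periodic pattern, finite local complexity already implies the Meyer property, and hence that the set is a regular model set.

\smallskip

In both proofs we index the translates of an almost periodic measure by the Bohr compactification and study how atoms move. For the classification, we show that the large atoms of an upper approximation lie on finitely many continuous graphs, and we then cut these graphs along null sets. For the second result, we follow one atom of a lower approximation and show that finite local complexity forces its position to be locally additive.

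\smallskip

We work in $\sigma$-compact locally compact abelian groups, as in \cite{LRS}. Here the group matters. The classification holds in all Lie groups of this kind, but not in all groups; we do not determine its exact range. For the second result we do. If the group contains a Meyer set at all, then finite local complexity suffices if and only if the group is discrete or has a compactly generated open subgroup with divisible quotient.

\smallskip

The closest earlier results concern the narrower class of strongly almost periodic Dirac combs. Favorov \cite{Fav} and Kellendonk and Lenz \cite{KL} showed that those of finite local complexity are crystals. The passage from local to global information in Step~2 of Proposition~\ref{prop:rigid} is modelled on their arguments. Favorov and Kolbasina \cite{FK} showed that those on the line are almost periodic perturbations of lattices, and Lemma~\ref{lem:quantile} is a version for measures of their enumeration of the points by size. They asked about higher dimensions, where Proposition~\ref{prop:sqrt} gives a negative answer. Deformed model sets are studied in \cite{BD,LLRSS}, and \cite{LLRSS} proves strong almost periodicity for continuous weights. Finally, Kellendonk and Sadun \cite{KS} constructed a Delone set of finite local complexity that is topologically conjugate to a model set without being a Meyer set. So conjugacy of the dynamical systems alone would not give our second result.

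\smallskip

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:core} develops the tools. The two main results are proved in Section~\ref{sec:main}. Section~\ref{sec:ex} shows where they stop being true.

\section{Setting and basic notions}\label{sec:setting}

Throughout, $G$ is a $\sigma$-compact locally compact abelian group. Unexplained terminology is that of \cite[Sec.~2]{LRS}.

\subsection{Point sets and almost periodic measures}

A \emph{point set} is a locally finite set $\vL\subset G$, with Dirac comb $\delta_\vL=\sum_{x\in\vL}\delta_x$. It is a \emph{Delone set} if it is uniformly discrete and relatively dense. It has \emph{finite local complexity} if $\vL-\vL$ is locally finite, and it is then uniformly discrete. A \emph{Meyer set} is a Delone set with $\vL-\vL\subset\vL+F$ for a finite set $F$.

The space $\SAP(G)$ of \emph{strongly almost periodic} measures consists of the measures $\mu$ such that $\varphi*\mu$ is Bohr almost periodic for all $\varphi\in\Cc(G)$. The mean $M(\mu)$ is defined by $M(\varphi*\mu)=M(\mu)\int\varphi$.

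\begin{definition}[Almost periodic pattern]
A real translation bounded measure $\varrho$ is {\rm generalized-almost-periodic (g-a-p)} if for each $\eps>0$ there are $\mu,\nu\in\SAP(G)$ with $\mu\le\varrho\le\nu$ and $M(\nu-\mu)<\eps$. A complex measure is g-a-p if its real and imaginary parts are. A point set is an {\rm almost periodic pattern} if its Dirac comb is g-a-p.
\end{definition}

If $\vL$ is relatively dense, then $\varphi*\delta_\vL\ge1$ for some non-negative $\varphi\in\Cc(G)$. Therefore
\begin{equation}\label{eq:pos}
\inf\{M(\nu):\nu\in\SAP(G),\ \nu\ge\delta_\vL\}>0 .
\end{equation}

Let $\iota:G\to\Gb$ be the injection of $G$ into its Bohr compactification. For $\mu\in\SAP(G)$ and $\varphi\in\Cc(G)$, the function $t\mapsto\int\varphi(x-t)\dd\mu(x)$ extends to a continuous function $k\mapsto\mu_k(\varphi)$ on $\Gb$. This defines a vaguely continuous family of measures, compare \cite{LR}. It satisfies
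\[
\mu_0=\mu,\qquad \mu_{k+\iota(t)}=\delta_{-t}*\mu_k,\qquad \int_{\Gb}\mu_k(\varphi)\dd k=M(\mu)\int\varphi ,
\]
and $\mu\le\nu$ implies $\mu_k\le\nu_k$. For a lattice $\vG\subset G$, let $H_\vG$ be the closure of $\iota(\vG)$ in $\Gb$, with normalised Haar measure $\theta$.

\begin{lemma}[Averaging over a lattice]\label{lem:av}
For each lattice $\vG$ and each non-negative $\varphi\in\Cc(G)$ there is a constant $c$ such that $\int_{H_\vG}\mu_y(\varphi)\dd\theta(y)\le c\,M(\mu)$ for all positive $\mu\in\SAP(G)$.
\end{lemma}

\begin{proof}
Take a compact $C$ with $\vG+C=G$, and a non-negative $\psi\in\Cc(G)$ with $\psi(\cdot-t)\ge\varphi$ for all $t\in C$. The function $k\mapsto\int\mu_{k+y}(\psi)\dd\theta(y)$ is $H_\vG$-invariant and is at least $\int\mu_y(\varphi)\dd\theta(y)$ on $\iota(C)$. As $H_\vG+\iota(C)=\Gb$, this bound holds everywhere. Integration over $\Gb$ gives the claim with $c=\int\psi$.
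\end{proof}

\subsection{Model sets}

A \emph{cut-and-project scheme} $(H,\cL)$ over $G$ consists of a locally compact abelian group $H$ and a lattice $\cL\subset G\times H$ that projects injectively to $G$ and densely to $H$. We write $\cL=\{(x,x^\star):x\in L\}$ and $\oplam(W)=\{x\in L:x^\star\in W\}$. The set $\oplam(W)$ is uniformly discrete if $W$ is relatively compact, and relatively dense if $W$ has non-empty interior. We call $W\subset H$ a \emph{Riemann window} if it is relatively compact and $\partial W$ has Haar measure zero. If in addition $W$ has non-empty interior, then $W$ is \emph{regular} and $\oplam(W)$ is a \emph{regular model set}.

By Meyer's theorem \cite{Mey72}, the Meyer sets are the relatively dense subsets of regular model sets. In particular, if $\vL$ is a Meyer set, then $\vL-\vL$ and $\vL-\vL-\vL$ are uniformly discrete. We use the following results from \cite[Thm.~4.5, Cor.~4.3, Prop.~3.3]{LRS}.

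\begin{theorem}[Lenz, Richard, Strungaru]\label{thm:LRS}\
\begin{itemize}
\item[(a)] A Meyer set is a regular model set if and only if it is an almost periodic pattern.
\item[(b)] A g-a-p measure supported within a Meyer set equals $\sum_{x\in L}h(x^\star)\delta_x$ for some cut-and-project scheme and some Riemann integrable function $h$ on $H$.
\item[(c)] If $G$ contains a Meyer set, then there is a scheme over $G$ which is {\rm universal}: for each Bohr almost periodic $f$ on $G$ there is a continuous $f^\sharp$ on $H$ with $f(x)=f^\sharp(x^\star)$ for all $x\in L$. \qed
\end{itemize}
\end{theorem}

\subsection{Deformations and clusters}

Let $\cN_m(G)$ be the set of measures $\delta_{x_1}+\dots+\delta_{x_m}$, topologised as the quotient of $G^m$ by permutations. The space $\cN(G)$ of \emph{clusters} is the topological disjoint union of the $\cN_m(G)$ for $m\ge0$. We identify $\cN_1(G)$ with $G$. For a scheme $(H,\cL)$, a continuous map $g:H\to\cN(G)$ and a bounded function $h$ on $H$ of compact support, put
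\[
\vO(h,g)=\sum_{x\in L}h(x^\star)\,\delta_x*g(x^\star).
\]
We call $g$ \emph{single-valued} if it maps into $\cN_1(G)$.

\begin{definition}[Deformed regular model set]
A point set $\vL$ is a {\rm deformed regular model set} if $\delta_\vL=\vO(1_W,g)$ with $W$ regular and $g$ single-valued. This means that $x\mapsto x+g(x^\star)$ is a bijection from $\oplam(W)$ onto $\vL$.
\end{definition}

The following argument is standard; see \cite{LLRSS} for single-valued $g$.

\begin{lemma}[Almost periodicity of $\vO(h,g)$]\label{lem:easy}
For $h\in\Cc(H)$ we have $\vO(h,g)\in\SAP(G)$ and $M(\vO(h,g))=D\int_H h\,|g|$. Here $|g|(y)$ is the total mass of $g(y)$, and $D>0$ does not depend on $h$ or $g$. For any Riemann window $W$, the measure $\vO(1_W,g)$ is g-a-p.
\end{lemma}

\begin{proof}
Let $\varphi\in\Cc(G)$. The function $\Phi(t,y)=h(-y)\,(\varphi*g(-y))(t)$ belongs to $\Cc(G\times H)$. Its $\cL$-periodisation is a continuous function on the compact group $(G\times H)/\cL$, and its value at $(t,0)$ is $(\varphi*\vO(h,g))(t)$. As $G\times\{0\}$ has dense image in this group, $\varphi*\vO(h,g)$ is Bohr almost periodic and its mean is the Haar integral of the periodisation. By Weil's formula, this integral is $D\int\Phi=D\int\varphi\cdot\int h|g|$.

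For the last claim, choose continuous $0\le h_1\le1_W\le h_2$, supported in a fixed compact neighbourhood of $\overline W$, with $\int(h_2-h_1)$ small. Then $\vO(h_1,g)\le\vO(1_W,g)\le\vO(h_2,g)$, and $|g|$ is bounded on that neighbourhood.
\end{proof}

\section{The core arguments}\label{sec:core}

\subsection{Finitely many graphs}

The first two lemmas serve the classification.

\begin{lemma}[Locating large atoms]\label{lem:quantile}
Let $Y$ be a compact space, and let $(\lambda_y)_{y\in Y}$ be a vaguely continuous family of positive measures on $\RR^n$, all supported in $[-R,R]^n$. Then there are finitely many continuous maps $q_j:Y\to\RR^n$ such that $\lambda_y(\{x\})\ge1$ implies $x=q_j(y)$ for some $j$.
\end{lemma}

\begin{proof}
An atom of mass at least $1$ projects to such an atom in each coordinate. So it suffices to treat $n=1$, and then to take all $n$-tuples of the functions obtained for the coordinates.

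The function $F_y(u)=u+\lambda_y((-\infty,u])$ is strictly increasing and right-continuous. For $j\in\ZZ$ put $q_j(y)=\min\{u:F_y(u)\ge j\}$. As functions of $y$, the value $F_y(u)$ is upper semicontinuous and the left limit $F_y(u-)$ is lower semicontinuous. If $u<q_j(y)<v$, then $F_y(u)<j<F_y(v-)$. These inequalities persist for $y'$ near $y$ and give $u<q_j(y')\le v$. Hence $q_j$ is continuous.

If $\lambda_y(\{x\})\ge1$, then the interval $(F_y(x-),F_y(x)]$ contains an integer $j$, and $q_j(y)=x$. Only the finitely many $j$ with $|j|\le R+\max_y\lambda_y(\RR)$ can occur.
\end{proof}

On $\cN_m(\RR^n)$ we use the metric
\[
d\Big(\sum_j\delta_{x_j},\sum_j\delta_{x_j'}\Big)=\min\Big\{1,\ \min_{\pi}\Big(\sum_j|x_j-x'_{\pi(j)}|^2\Big)^{1/2}\Big\},
\]
where $\pi$ runs over all permutations. Clusters of different mass are given distance $1$. By a theorem of Almgren \cite[Thm.~2.1]{DS}, the space $\cN_m(\RR^n)$ is homeomorphic to a retract of a Euclidean space. Hence Tietze's extension theorem holds for maps into $\cN_m(\RR^n)$.

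\begin{lemma}[Cutting along null sets]\label{lem:cut}
Let $H$ be a compact abelian group, let $O\subset H$ be open of full Haar measure, and let $E\subset H$. Let $\kappa:O\cup E\to\cN(\RR^n)$ have continuous restriction to $O$. Let $P_a:H\to\cN_{m_a}(\RR^n)$, $1\le a\le N$, be continuous, and assume that $\kappa(y)\in\{P_1(y),\dots,P_N(y)\}$ for all $y\in E$. Then there are disjoint Riemann windows $W_1,\dots,W_N$ covering $E$, and continuous maps $g_a:H\to\cN_{m_a}(\RR^n)$, such that $\kappa=g_a$ on $W_a\cap E$.
\end{lemma}

\begin{remark}
It would not do to cut along the sets $\{\kappa=P_a\}$, whose boundaries may have positive measure. We enlarge these sets, with a tolerance that vanishes where $\kappa$ may be discontinuous.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Take compact subsets $K_j$ of $O$ whose measures tend to that of $H$, and continuous $w_j:H\to[0,1]$ with $w_j=1$ on $K_j$ and $w_j=0$ outside $O$. Then $w=\sum_{j\ge1}2^{-j}w_j$ is continuous, and $Z=\{w=0\}$ is a closed null set containing $H\setminus O$. The functions $r_a=d(\kappa,P_a)/w$ are continuous on $H\setminus Z$. Choose $c\in(0,1)$ such that all the level sets $\{r_a=c\}$ are null, and put
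\[
A_a=\{y\notin Z:r_a(y)<c\}\cup\{y\in Z\cap E:\kappa(y)=P_a(y)\}.
\]
These sets cover $E$, and $\partial A_a\subset Z\cup\{r_a=c\}$ is null. Hence the sets $W_a=A_a\setminus(A_1\cup\dots\cup A_{a-1})$ are disjoint Riemann windows covering $E$.

On the closed set $C_a=Z\cup\{r_a\le c\}$, define $g_a=P_a$ on $Z$ and $g_a=\kappa$ elsewhere. Then $d(g_a,P_a)\le cw<1$ on $C_a$. So $g_a$ takes values in $\cN_{m_a}(\RR^n)$ and is continuous at the points of $Z$. It is continuous at the other points of $C_a$ because $\kappa$ is continuous on $O$. We have $g_a=\kappa$ on $A_a\cap E$, and it remains to extend $g_a$ continuously to $H$.
\end{proof}

\subsection{Following an atom}

We turn to the tools for finite local complexity. The positive part of a real measure $\mu$ is denoted by $\mu^+$.

\begin{lemma}[Continuous motion of an atom]\label{lem:follow}
Let $\mu\in\SAP(G)$ be real, with $\mu^+$ supported within a uniformly discrete set $\vL$. Put $\vL_k=\supp((\mu_k)^+)$ and $\Delta=\overline{\vL-\vL}$. Let $k_0\in\Gb$ and $x_0\in\vL_{k_0}$. Then there are an open neighbourhood $V$ of $k_0$ and a continuous map $p:V\to G$ such that $p(k_0)=x_0$, $p(k)\in\vL_k$ for all $k\in V$, and
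\begin{equation}\label{eq:coc}
r+p(k+\iota(r))-p(k)\in\Delta\qquad\text{whenever }r\in G\text{ and }k,\,k+\iota(r)\in V .
\end{equation}
\end{lemma}

\begin{proof}
An open set $U$ meets $\vL_k$ if and only if $\mu_k(\varphi)>0$ for some non-negative $\varphi\in\Cc(G)$ supported in $U$. Hence $V(U)=\{k:\vL_k\cap U\ne\varnothing\}$ is open. If $\vL_k$ meets two open sets $U$ and $U'$, then $V(U)\cap V(U')$ contains some $\iota(t)$. As $\vL_{\iota(t)}\subset\vL-t$, the set $U-U'$ then meets $\vL-\vL$. This shows $\vL_k-\vL_k\subset\Delta$ for all $k$.

Choose an open $U\ni x_0$ with $(U-U)\cap\Delta=\{0\}$, and let $V=V(U)$. For $k\in V$ the set $\vL_k\cap U$ consists of a single point $p(k)$. We have $p^{-1}(U')=V(U')$ for open $U'\subset U$, so $p$ is continuous. Finally, both $p(k)$ and $r+p(k+\iota(r))$ belong to $\vL_k$, which gives \eqref{eq:coc}.
\end{proof}

\begin{definition}[Property (D)]
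The group $G$ has {\rm property (D)} if it has a compactly generated open subgroup $G_1$ such that $G/G_1$ is divisible.
\end{definition}

Compactly generated groups have property (D). So do divisible groups, such as $\mathbb Q_p$ and the adeles of $\mathbb Q$.

\begin{proposition}[Rigidity]\label{prop:rigid}
Assume that $G$ has property (D). Let $\Delta\subset G$ be locally finite, let $V$ be a neighbourhood of $0$ in $\Gb$, and let $p:V\to G$ be continuous with $p(0)=0$ and \eqref{eq:coc}. Then there is a neighbourhood $A$ of $0$ such that $p(k+a)=p(k)+p(a)$ for all $k,a\in A$.
\end{proposition}

\begin{proof}
Choose an open neighbourhood $B$ of $0$ with $K=\overline{B+B}\subset V$. For $a,k\in B$ put $e_a(k)=p(k+a)-p(k)$. It suffices to show that $e_a$ is constant on $B$ for all $a$ near $0$, since $e_a(0)=p(a)$.

\smallskip
\noindent\emph{Step 1: For each compact $C\subset G$ there is a neighbourhood $A_C\subset B$ of $0$ such that $e_a(k+\iota(r))=e_a(k)$ whenever $a\in A_C$, $r\in C$ and $k,k+\iota(r)\in B$.} We have
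\[
e_a(k+\iota(r))-e_a(k)=\big[r+p(k+a+\iota(r))-p(k+a)\big]-\big[r+p(k+\iota(r))-p(k)\big].
\]
Both brackets lie in the finite set $\Delta\cap(C+p(K)-p(K))$, so the left-hand side takes only finitely many values. It tends to $0$ as $a\to0$, uniformly in $k$ and $r$, because $p$ is uniformly continuous on $K$. Hence it vanishes for $a$ near $0$.

\smallskip
\noindent\emph{Step 2: Invariance under a large subgroup.} Choose a finite set $F\subset G$ with $0\in F$ and $B+\iota(F)=\Gb$. Let $G_1$ be as in property (D). Quotients of divisible groups are divisible, so we may enlarge $G_1$ and assume $F\subset G_1$. Let $S$ be a compact symmetric generating set of $G_1$, put $A=A_{S+F-F}$, and fix $a\in A$.

Suppose that $k,k+\iota(r)\in B$ with $r=s_1+\dots+s_m$ and $s_j\in S$. Choose $f_j\in F$ with $f_0=f_m=0$ such that
\[
k_j=k+\iota(s_1+\dots+s_j-f_j)\in B\qquad(0\le j\le m).
\]
Consecutive $k_j$ differ by elements of $\iota(S+F-F)$. So Step~1 gives $e_a(k+\iota(r))=e_a(k)$. Let $K_1$ be the closure of $\iota(G_1)$. As $B$ is open and $e_a$ is continuous, we get $e_a(k)=e_a(k')$ for all $k,k'\in B$ with $k-k'\in K_1$. Since $B+K_1=\Gb$, the map $e_a$ extends to a continuous $K_1$-invariant map $E_a:\Gb\to G$.

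\smallskip
\noindent\emph{Step 3: Invariance under one-parameter subgroups.} Let $\beta:\RR\to\Gb$ be a continuous homomorphism and let $k\in B$. Choose $\eps>0$ with $k+\beta([-\eps,\eps])\subset B$. If $\iota(r)\in B$, then $s\mapsto r+e_{\iota(r)}(k+\beta(s))$ is a continuous map from $[-\eps,\eps]$ to the discrete set $\Delta$. So it is constant. Letting $\iota(r)\to a$, we obtain $e_a(k+\beta(s))=e_a(k)$ for $|s|\le\eps$. By $K_1$-invariance, $s\mapsto E_a(z+\beta(s))$ is locally constant, hence constant, for every $z\in\Gb$.

\smallskip
\noindent\emph{Step 4: Conclusion.} The periods of $E_a$ form a closed subgroup of $\Gb$, which contains $K_1$ and all one-parameter subgroups. Let $\chi$ be a character of $\Gb$ that is trivial on this subgroup. Suppose that $\chi$ has infinite order. As $\RR$ is divisible, there is then a homomorphism $\ell:\widehat{\Gb}\to\RR$ with $\ell(\chi)=1$. By duality, $\xi(\beta(s))={\rm e}^{2\pi{\rm i}s\ell(\xi)}$ for $\xi\in\widehat{\Gb}$ defines a one-parameter subgroup on which $\chi$ is not trivial, a contradiction. So $\chi\circ\iota$ induces a character of finite order of the divisible group $G/G_1$, and such a character is trivial. Hence $\chi=1$, and $E_a$ is constant.
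\end{proof}

\section{Almost periodic patterns beyond Meyer sets}\label{sec:main}

\subsection{The classification}

Here $G$ is a Lie group. The main case is $G=\RR^d$.

\begin{theorem}[Classification of almost periodic patterns]\label{thm:class}
Let $\vL$ be a point set in a $\sigma$-compact abelian Lie group $G$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\vL$ is an almost periodic pattern.
\item[(ii)] There are a cut-and-project scheme $(H,\cL)$, a Riemann window $W\subset H$ and a continuous map $g:H\to\cN(G)$ such that $\delta_\vL=\vO(1_W,g)$.
\end{itemize}
If they hold and $U_0$ is a neighbourhood of $0$ in $G$, then the data in (ii) can be chosen with all of the following properties.
\begin{itemize}
\item[(a)] $L$ is a lattice in $G$, $H=H_L$ and $x^\star=\iota(x)$. For $x\in\oplam(W)$, the cluster $g(x^\star)$ is non-zero and supported in $U_0$.
\item[(b)] $W$ is regular if and only if $\vL$ is relatively dense.
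\item[(c)] If $\vL$ is uniformly discrete, or if $\dim G\le1$, then $g$ is single-valued.
\end{itemize}
In particular, a Delone set in $G$ is an almost periodic pattern if and only if it is a deformed regular model set.
\end{theorem}

\begin{remark}
Let $G=\RR^d$ and let $\vL$ be a Delone almost periodic pattern. By Tietze's theorem, the map $g$ extends from $H_L$ to $\Gb$. Therefore $\vL=\{x+f(x):x\in\vS\}$, where $\vS$ is a regular model set inside a lattice and $f:\RR^d\to\RR^d$ is Bohr almost periodic. After truncating its coordinates, $f$ is as small as we please in the supremum norm.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(ii) $\Longrightarrow$ (i): This is Lemma~\ref{lem:easy}.

\smallskip
\noindent(i) $\Longrightarrow$ (ii): Write $G=\RR^{n_1}\times\TT^{n_2}\times G'$ with $\TT=\RR/\ZZ$ and $G'$ discrete, and let $n=n_1+n_2$. We identify $(-\frac12,\frac12)^n$ with an open subset of $G$ via the natural homomorphism $\RR^n\to G$. If $1/s$ is a positive integer, then
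\[
\vG_s=s\ZZ^{n_1}\times(s\ZZ/\ZZ)^{n_2}\times G'
\]
is a lattice, and every translate of $[0,s)^n$ is a fundamental domain for it. Fix such an $s\le\frac1{10}$ with $U=(-s,3s)^n\subset U_0$. If $\vL$ is uniformly discrete, we take $s$ so small that each translate of $U$ contains at most one point of $\vL$. Put $\vG=\vG_s$. Fix a non-negative $\varphi\in\Cc(G)$, supported in $(-\frac12,\frac12)^n$, with $\varphi=1$ on $U$. Choose $\mu^{(j)},\nu^{(j)}\in\SAP(G)$ with $\mu^{(j)}\le\delta_\vL\le\nu^{(j)}$ and $M(\nu^{(j)}-\mu^{(j)})\to0$.

\smallskip
\noindent\emph{Step 1: Continuity on an open set of full measure.} The functions $e_j(y)=(\nu^{(j)}-\mu^{(j)})_y(\varphi)$ on $H_\vG$ are continuous and non-negative. Their integrals tend to $0$ by Lemma~\ref{lem:av}. Hence the open set $O_1=\bigcup_j\{e_j<1\}$ has full measure.

Let $X$ be the closure of $\{(\iota(\gamma),\delta_{\vL-\gamma}):\gamma\in\vG\}$, where the second coordinate carries the vague topology. As $\delta_\vL$ is translation bounded, $X$ is compact, and so it projects onto $H_\vG$. If $(y,\sigma)\in X$, then $\sigma$ is a locally finite sum of Dirac measures, and $\mu^{(j)}_y\le\sigma\le\nu^{(j)}_y$ for all $j$. If also $(y,\sigma')\in X$, then the integers $\sigma(\{x\})$ and $\sigma'(\{x\})$ differ by at most $e_j(y)$ for each $x\in U$. Thus for $y\in O_1$ the restriction $\sigma_y=\sigma|_U$ depends only on $y$. By compactness of $X$, the map $y\mapsto\sigma_y$ from $O_1$ to the measures on $U$ is vaguely continuous. The masses $\sigma(U)$ for $(y,\sigma)\in X$ are bounded by some integer $m$.

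For $1\le l\le n$ and $u\in[0,2s]$, let $Z_{l,u}$ be the set of $y\in O_1$ for which $\sigma_y$ has an atom in the compact set $\{x\in[0,2s]^n:x_l=u\}$. It is closed in $O_1$, since the mass of a compact set is upper semicontinuous and here integer-valued. For fixed $l$, each $y$ lies in at most $m$ of the sets $Z_{l,u}$. So only countably many of them have positive measure. Choose $u\in(0,s)$ such that all $Z_{l,u}$ and $Z_{l,u+s}$ are null, and remove these sets from $O_1$. We obtain an open set $O$ of full measure, on which $\sigma_y$ does not charge the boundary of $Q=[u,u+s)^n$.

Define $\kappa(y)=\sigma_y|_Q$ for $y\in O$, and $\kappa(\iota(\gamma))=\delta_{\vL-\gamma}|_Q$ for $\gamma\in\vG$. The two definitions agree where both apply. Moreover $\kappa:O\to\cN(\RR^n)$ is continuous. Indeed, let $y\in O$ and surround the atoms of $\kappa(y)$ by small disjoint balls in the interior of $Q$. For $y'$ near $y$, vague continuity and integrality show that $\sigma_{y'}$ gives each ball the same mass as $\sigma_y$ does, and gives no mass to the rest of $\overline Q$.

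\smallskip
\noindent\emph{Step 2: Finitely many pieces.} Apply Lemma~\ref{lem:quantile} to $\lambda_y=\varphi\cdot\nu^{(1)}_y$ for $y\in H_\vG$. Every atom of $\kappa(\iota(\gamma))$ is an atom of $\lambda_{\iota(\gamma)}$ of mass at least $1$, and so it is one of the points $q_j(\iota(\gamma))$. Let $P_1,P_2,\dots$ be the finitely many sums of at most $m$ of the maps $y\mapsto\delta_{q_j(y)}$, including the empty sum. If $\vL$ is uniformly discrete, take only sums of at most one term. Now Lemma~\ref{lem:cut} applies with $E=\iota(\vG)$. We discard the pieces with $m_a=0$ and map the clusters to $G$. As $Q$ is a fundamental domain, this gives
\begin{equation}\label{eq:pieces}
\delta_\vL=\sum_{\gamma\in\vG}\delta_\gamma*\kappa(\iota(\gamma))=\sum_{a=1}^N\ \sum_{\gamma\in\vG,\ \iota(\gamma)\in W_a}\delta_\gamma*g_a(\iota(\gamma)),
\end{equation}
with Riemann windows $W_a$ and continuous maps $g_a:H_\vG\to\cN_{m_a}(G)$, where $m_a\ge1$. All clusters that occur in \eqref{eq:pieces} are supported in $Q$. If $\vL$ is uniformly discrete, then all $m_a$ equal $1$.

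If $n=1$, then before mapping to $G$ we list the points of $g_a(y)$ in increasing order. Each of them depends continuously on $y$. Repeating $W_a$ once for each of them, we again obtain \eqref{eq:pieces} with all $m_a=1$. The windows need no longer be disjoint.

\smallskip
\noindent\emph{Step 3: Merging the pieces.} If $n=0$ or $N=0$, take $L=\vG$, $W=\bigcup_aW_a$ and $g\equiv\delta_0$. Otherwise, let $L=\vG_{s/N}$ and choose distinct points $c_1,\dots,c_N\in L\cap[0,s)^n$. The group $H_L$ and the lattice $\{(x,\iota(x)):x\in L\}$ form a cut-and-project scheme. The characters of $G/\vG$ separate points, so $\iota(x)\in H_\vG$ holds only for $x\in\vG$. Hence $H_\vG$ is an open subgroup of finite index in $H_L$, and the cosets $\iota(c_a)+H_\vG$ are distinct. Define
\[
W=\bigcup_{a=1}^N(\iota(c_a)+W_a),\qquad g(\iota(c_a)+y)=\delta_{-c_a}*g_a(y)\quad(y\in H_\vG),
\]
and let $g=\delta_0$ on the remaining cosets. Then $W$ is a Riemann window, $g$ is continuous, and \eqref{eq:pieces} says that $\delta_\vL=\vO(1_W,g)$. Since $Q-c_a\subset U$, we have proved (ii), (a) and (c).

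It remains to check (b). If $W$ has non-empty interior, then $\oplam(W)$ is relatively dense, and by (a) so is $\vL$. If not, then $\overline W$ is null. By Lemma~\ref{lem:easy}, $\delta_\vL$ is then dominated by strongly almost periodic measures of arbitrarily small mean. So $\vL$ is not relatively dense by \eqref{eq:pos}.
\end{proof}

\subsection{Finite local complexity}

We return to general $G$. A single non-trivial approximation from below is enough for the Meyer property.

\begin{proposition}[A criterion for the Meyer property]\label{prop:meyer}
Assume that $G$ has property (D), and let $\vL\subset G$ have finite local complexity. If there is a real $\mu\in\SAP(G)$ such that $\mu^+$ is non-zero and supported within $\vL$, then $\vL$ is a Meyer set.
\end{proposition}

\begin{proof}
After a translation we may assume $0\in\supp(\mu^+)$. Take $p$ from Lemma~\ref{lem:follow} with $k_0=0$ and $x_0=0$, where now $\Delta=\vL-\vL$ is locally finite. Take $A$ from Proposition~\ref{prop:rigid}. Note that $t+p(\iota(t))\in\vL_0\subset\vL$ whenever $\iota(t)\in A$. Choose a compact neighbourhood $A'$ of $0$ with $A'-A'\subset A$, and put
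\[
\vS=\{t+p(\iota(t)):\iota(t)\in A'\}\subset\vL .
\]
For $\iota(t),\iota(t')\in A'$ we have $p(\iota(t))-p(\iota(t'))=p(\iota(t-t'))$. Hence $\vS-\vS\subset\vL$.

The set $\iota^{-1}(A')$ is relatively dense and $p(A')$ is compact. So $\vS+C=G$ for some compact $C$, and $\vL$ is a Delone set. The set $F=(\vL-\vL)\cap C$ is finite, and $\vL\subset\vS+F$. Therefore $\vL-\vL\subset\vS-\vS+F-F\subset\vL+(F-F)$.
\end{proof}

\begin{theorem}[Characterization of regular model sets]\label{thm:flc}
Assume that $G$ is discrete or has property (D). Then the following are equivalent for $\vL\subset G$.
\begin{itemize}
\item[(i)] $\vL$ is a regular model set.
\item[(ii)] $\vL$ is a relatively dense almost periodic pattern of finite local complexity.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): A regular model set is a Meyer set, and it is an almost periodic pattern by Theorem~\ref{thm:LRS}(a).

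\smallskip
\noindent(ii) $\Longrightarrow$ (i): By Theorem~\ref{thm:LRS}(a), it suffices to show that $\vL$ is a Meyer set. In a discrete group, every relatively dense set is one. Otherwise, \eqref{eq:pos} and the definition of g-a-p provide $\mu\in\SAP(G)$ with $\mu\le\delta_\vL$ and $M(\mu)>0$. Then $0\ne\mu^+\le\delta_\vL$, and Proposition~\ref{prop:meyer} applies.
\end{proof}

The weighted version of the theorem in \cite{LRS} extends in the same way.

\begin{corollary}[Weighted combs of finite local complexity]
Assume that $G$ has property (D), and let $\varrho$ be a g-a-p measure whose support has finite local complexity. Assume that $|\varrho|$ is not dominated by strongly almost periodic measures of arbitrarily small mean. Then $\supp(\varrho)$ is a Meyer set, and $\varrho=\sum_{x\in L}h(x^\star)\delta_x$ for some cut-and-project scheme and some Riemann integrable $h$.
\end{corollary}

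\begin{proof}
Suppose that $\supp(\varrho)$ is not a Meyer set, and let $\mu\le\operatorname{Re}\varrho\le\nu$ with $\mu,\nu\in\SAP(G)$. Proposition~\ref{prop:meyer}, applied to $\mu$ and to $-\nu$, gives $\mu\le0\le\nu$. Hence $|\operatorname{Re}\varrho|\le\nu-\mu$. The same holds for $\operatorname{Im}\varrho$, and we get a contradiction to the assumption. The representation now follows from Theorem~\ref{thm:LRS}(b).
\end{proof}

\section{Counter-examples}\label{sec:ex}

\subsection{Property (D) is necessary}

The assumption on $G$ in Theorem~\ref{thm:flc} is optimal among the groups that contain a Meyer set.

\begin{theorem}[Failure without property (D)]\label{thm:sharp}
Assume that $G$ contains a Meyer set, is not discrete, and does not have property (D). Then $G$ contains a relatively dense almost periodic pattern of finite local complexity which is not a Meyer set.
\end{theorem}

\begin{proof}
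We start with two observations on $G$. First, every compact set lies in a compactly generated open subgroup. The quotient by that subgroup is not divisible, so it maps onto a cyclic group of prime order. Thus every compact set lies in a proper open subgroup of finite index. Applying this again to the set together with a point outside that subgroup, and intersecting, we can make the index at least $3$.

Second, $G$ has a closed non-discrete metrisable subgroup $E$. Indeed, by the structure theorem $G$ contains $\RR$ or an infinite compact subgroup $C$. In the latter case $\widehat C$ has a countably infinite quotient, obtained by embedding a countably infinite subgroup into a countable divisible group and extending the embedding to $\widehat C$. The dual of this quotient serves as $E$. Fix an invariant metric on $E$, which is automatically complete, and write $|x|$ for the distance from $x$ to $0$.

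Let $(H,\cL)$ be a universal scheme, see Theorem~\ref{thm:LRS}(c). Choose a regular window $W$ that is a neighbourhood of $0$, for instance a generic superlevel set of a function in $\Cc(H)$. Let $W_0$ be an open neighbourhood of $0$ with $W_0+W_0\subset W$, and put $\vS=\oplam(W)$. Choose $c_j\in E\setminus\{0\}$ with $|c_{j+1}|\le|c_j|/10$, where $c_1$ is so small that $\vS-\vS$ contains no non-zero $x\in E$ with $|x|\le2|c_1|$. Let $K_1\subset K_2\subset\dots$ be compact sets whose interiors cover $G$.

We construct open subgroups $P_j$ of finite index by induction. The function $1_{G\setminus P_j}$ is then Bohr almost periodic, and $u_j=(1_{G\setminus P_j})^\sharp$ is a continuous map $H\to\{0,1\}$ with $u_j(0)=0$. Given $P_1,\dots,P_{j-1}$, the set
\[
\vS_j=\oplam\big(W_0\cap\{u_1=\dots=u_{j-1}=0\}\big)
\]
is relatively dense, say $\vS_j+C_j=G$ with $C_j$ compact. Choose $P_j\supset K_j\cup C_j$ of finite index at least $3$. Then $\vS_j$ maps onto $G/P_j$.

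The series $g=\sum_ju_jc_j$ converges uniformly to a continuous map $H\to E$. Put $f(x)=g(x^\star)$ and $\vL=\{x+f(x):x\in\vS\}$. As $|f(x)-f(x')|\le2|c_1|$, the map $x\mapsto x+f(x)$ is injective on $\vS$. So $\vL$ is a deformed regular model set. It is relatively dense, and it is an almost periodic pattern by Lemma~\ref{lem:easy}.

\smallskip
\noindent\emph{$\vL$ has finite local complexity.} Suppose that $x+f(x)-x'-f(x')$ lies in a given compact set, with $x,x'\in\vS$. As $g(\overline W)$ is compact, $x-x'$ lies in a finite set. This set is contained in $P_j$ for all $j\ge j_0$, for some $j_0$. Hence $f(x)-f(x')=\sum_{j<j_0}(u_j(x^\star)-u_j(x'^\star))c_j$ takes finitely many values.

\smallskip
\noindent\emph{$\vL$ is not a Meyer set.} As $G/P_j$ has at least three elements, there are $a,b\in\vS_j$ with $a,b,a+b\notin P_j$. These three points lie in $\vS$ and in $P_1\cap\dots\cap P_{j-1}$. So $\vL-\vL-\vL$ contains
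\[
f(a+b)-f(a)-f(b)=-c_j+\sum_{l>j}\eta_lc_l\qquad\text{with }\eta_l\in\{-2,-1,0,1\}.
\]
The distance of this element from $0$ lies between $\frac79|c_j|$ and $\frac{11}9|c_j|$. Thus $\vL-\vL-\vL$ accumulates at $0$.
\end{proof}

\subsection{Clusters are necessary}

In higher dimensions, uniform discreteness cannot be omitted from Theorem~\ref{thm:class}(c).

\begin{proposition}[An almost periodic set that is not a deformed model set]\label{prop:sqrt}
For $d\ge2$ there is a point set $\vL\subset\RR^d$ with $\delta_\vL\in\SAP(\RR^d)$, such that $\delta_\vL\ne\vO(1_W,g)$ for every cut-and-project scheme, every Riemann window $W$ and every single-valued $g$.
\end{proposition}

\begin{proof}
Let $F\subset\TT^2$ be closed and nowhere dense, of positive measure. Choose distinct points $z_j\notin F$ whose set of accumulation points is $F$, and disjoint closed discs $D_j\subset\TT^2\setminus F$ about $z_j$ with radii $r_j\to0$. On the closed unit disc of $\CC$ let $u_0(\zeta)=|\zeta|^2+(1-|\zeta|)\zeta$. This function has modulus at most $1$, equals $1$ on the unit circle, vanishes only at $0$ and $-\frac12$, and has winding number $1$ along small circles about $0$. Let $u(z)=u_0((z-z_j)/r_j)$ on $D_j$ and $u=1$ elsewhere, and put
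\[
f(z)=\tfrac1{100}\operatorname{dist}(z,F)\,u(z).
\]
Then $f:\TT^2\to\CC$ is continuous and vanishes on $F$, and its zero set is meagre. Every neighbourhood of a point of $F$ contains some $D_j$. In view of the winding number, $f$ has no continuous square root on such a neighbourhood.

Let $\vG=\ZZ^d$ and let $\alpha$ be irrational. The map $\gamma\mapsto(\alpha\gamma_1,\alpha\gamma_2)$ extends to a continuous surjective homomorphism $\eta:H_\vG\to\TT^2$. By Baire's theorem we may translate $f$ and $F$ so that $f$ has no zero on the countable set $\eta(\iota(\vG))$. View $\CC$ as the first coordinate plane of $\RR^d$, and let
\[
g_0(y)=\delta_\zeta+\delta_{-\zeta},\qquad\text{where }\zeta^2=f(\eta(y)).
\]
Then $g_0:H_\vG\to\cN_2(\RR^d)$ is continuous, and $\sum_{\gamma\in\vG}\delta_\gamma*g_0(\iota(\gamma))$ is the Dirac comb of a point set $\vL$. It is strongly almost periodic by Lemma~\ref{lem:easy}. For $y\in H_\vG$, the restriction of $(\delta_\vL)_y$ to the open ball $B$ of radius $\frac12$ about $0$ is $g_0(y)$. This is clear for $y\in\iota(\vG)$ and follows in general by continuity.

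Suppose that $\delta_\vL=\vO(1_W,g)$ in some scheme, with $g$ single-valued. Fix a non-negative $\varphi\in\Cc(B)$ with $\varphi(0)=1$. By Lemma~\ref{lem:easy}, we can choose a continuous $h$ with $0\le h\le1_W$ such that $\omega=\vO(h,g)$ makes $M(\delta_\vL-\omega)$ as small as we like. On the set $\eta^{-1}(F)$, which has positive measure, we have $(\delta_\vL)_y(\varphi)=2$. So by Lemma~\ref{lem:av} we can arrange that $\omega_{y_0}(\varphi)>0$ for some $y_0\in\eta^{-1}(F)$.

Using a partition of unity, write $h$ as a finite sum of non-negative continuous functions, on the support of each of which $g$ oscillates by less than half the minimal distance in $\oplam(W)$. Replacing $h$ by a suitable summand, we may assume that $\omega$ has uniformly discrete support, while still $0\le\omega\le\delta_\vL$ and $\omega_{y_0}(\varphi)>0$. Then $0\in\supp(\omega_{y_0})$. Lemma~\ref{lem:follow} gives a continuous map $p$ near $y_0$ with $p(y_0)=0$ and $p(y)\in\supp(\omega_y)\subset\supp((\delta_\vL)_y)$. Hence $p(y)\in\CC$ and $p(y)^2=f(\eta(y))$ for all $y\in H_\vG$ near $y_0$.

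The dual of $\eta$ embeds $\ZZ^2$ into $\widehat{H_\vG}$. Extend the inclusion $\ZZ^2\to\RR^2$ to a homomorphism on $\widehat{H_\vG}$ and dualise. This gives a continuous homomorphism $\beta:\RR^2\to H_\vG$ with $\eta(\beta(v))=v\bmod\ZZ^2$. Then $v\mapsto p(y_0+\beta(v))$ is a continuous square root of $f(\eta(y_0)+v)$ near $v=0$, which is impossible.
\end{proof}

\begin{remark}
If $L$ is a lattice and $f:L\to\RR^d$ is almost periodic, then $\sum_{x\in L}\delta_{x+f(x)}$ has the form $\vO(1_W,g)$, where $W=H$ is the Bohr compactification of $L$ and $g$ is single-valued. So the set above is not an almost periodic perturbation of any lattice, which answers the question raised in \cite{FK} in the negative.
\end{remark}

\subsection{A group without model sets}

Theorem~\ref{thm:class} does not extend to all $\sigma$-compact groups. Let $G$ consist of the $x\in(\ZZ/4\ZZ)^\NN$ having only finitely many odd coordinates, with $C=\{0,2\}^\NN$ as a compact open subgroup. The set $\vL$ of finitely supported sequences with entries in $\{0,1\}$ meets each coset of $C$ exactly once, so it is a Delone set.

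Let $\varphi$ be supported on one coset of $C$, and let it depend there on finitely many coordinates. Then $(\varphi*\delta_\vL)(t)=\varphi(t-\lambda)$ for the unique $\lambda\in\vL$ that moves $t$ into this coset, and $\lambda_j$ depends only on $t_j$. So $\varphi*\delta_\vL$ depends on finitely many coordinates and is Bohr almost periodic. Uniform approximation on each coset now gives $\delta_\vL\in\SAP(G)$.

However, there is no cut-and-project scheme over $G$. Otherwise $G$ would contain a relatively dense set $\vS$ with $\vS+\vS$ uniformly discrete. Write $G=\vS+K$ with $K$ compact, and choose $m$ such that the elements of $K$ have only even coordinates beyond $m$. For each $j>m$ there is then $x^{(j)}\in\vS$ whose only odd coordinate beyond $m$ is the $j$-th. The points $2x^{(j)}\in\vS+\vS$ are pairwise distinct and lie in the compact set $C$, a contradiction.

\end{document}
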